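\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\EP}{Erd\H{o}s--P\'osa}
\newcommand{\half}{$\frac12$-integral}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of the Half-integral \EP{} Property\\ for Non-null Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a group labeled graph every arc carries an element of a group. A cycle is non-null if the product of the labels along it, with those of backward arcs inverted, is not the identity. Lokshtanov, Ramanujan and Saurabh proved that every such graph has either $k$ non-null cycles that use each vertex at most twice, or a set of $2^{2^{O(k\log k)}}$ vertices that meets all non-null cycles. Their proof goes through the Grid Theorem and the Flat Wall Theorem.

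We give a short proof that uses no treewidth, walls or minors. It needs only Menger's theorem, Mader's theorem on highly connected subgraphs, and the theorem of Chudnovsky et al.\ on non-null paths. The proof lowers the bound to $O(k^4)$ and finds one of the two outcomes in polynomial time.
\end{abstract}

\section{Introduction}

Erd\H{o}s and P\'osa \cite{EP} showed that a graph without $k$ disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices. A family of graphs for which the covering number is bounded in this way by a function of the packing number is said to have the \emph{\EP{} property}. Odd cycles do not have it. Reed \cite{Reed} proved that they do have the \emph{\half{}} version, in which a packing may use every vertex twice.

Odd cycles are the non-null cycles of a graph whose arcs are all labeled by the non-identity element of $\mathbb Z_2$. Lokshtanov, Ramanujan and Saurabh \cite{LRS} extended Reed's theorem to non-null cycles over an arbitrary group. They obtained a covering set of size $2^{2^{O(k\log k)}}$ and an algorithm with running time $2^{2^{O(k\log k)}}n^{O(1)}$, and they asked whether a polynomial bound holds. The existence of a bound also follows from a theorem of Huynh, Joos and Wollan \cite{HJW} on labelings by two groups. Gollin et al.\ \cite{GHKKO} generalized Reed's theorem in another direction, to undirected labelings by several abelian groups. All of these proofs first find a large wall and then study how the rest of the graph attaches to it (see Table~\ref{tab}).

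We show that no wall is needed. The following theorem contains both parts of the main theorem of \cite{LRS} and answers the question asked there.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
For every group $\Gamma$, every $\Gamma$-labeled graph $(G,\Lambda)$ and every positive integer $k$, there exist
\begin{itemize}
\item $k$ distinct non-null cycles such that no vertex lies on more than two of them, or
\item a set of at most $2^{18}k^4$ vertices that meets all non-null cycles.
\end{itemize}
One of the two can be found in time polynomial in the size of $G$.
\end{restatable}

\begin{table}[t]
\centering\footnotesize
\begin{tabular}{lll}
\toprule
Reference & Cycles & Structural tools\\
\midrule
Reed \cite{Reed} & odd & Grid Theorem, Flat Wall Theorem\\
Huynh et al.\ \cite{HJW} & non-null in two groups & Grid Theorem, Flat Wall Theorem\\
Lokshtanov et al.\ \cite{LRS} & non-null & the same two, and treewidth reduction\\
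Gollin et al.\ \cite{GHKKO} & undirected abelian labelings & Grid Theorem for tangles\\
This paper & non-null & Mader's highly connected subgraphs\\
\bottomrule
\end{tabular}
\caption{Proofs that yield the \half{} \EP{} property for odd cycles.}\label{tab}
\end{table}

\paragraph{Our techniques.}
Let $X$ be a smallest set meeting all non-null cycles, and suppose that $X$ is large. Two exchange arguments give $2k$ disjoint trees and, for each tree, many disjoint non-null paths whose ends lie in the tree and in $X$. If paths that belong to different trees rarely cross, a random choice gives $k$ disjoint ones, and we close each through its own tree. Otherwise two of the families cross often, and we use them as the rows and columns of a substitute for a wall. We find $k$ disjoint non-null paths that end on rows, reroute them so that they meet only $2k$ columns, and close them through the rows and the \emph{other} columns. A vertex then lies on at most one row, and on at most one path or column in use, so it is used at most twice.

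\paragraph{Related work and sources of the ideas.}
Closing non-null paths through a highly connected subgraph that has no non-null cycle is the plan of \cite{Reed,HJW,LRS}. Exchange arguments on a minimum covering set are standard; see \cite{RRST,Reed}. The division into linkages that cross rarely and linkages that cross often is due to Reed and Wood \cite{RW}, who also obtain their linkages from consecutive pieces of one path. Masa\v{r}\'ik et al.\ \cite{MMPRS} used this division to prove a polynomial bound for \half{} packings of directed cycles. Our rerouting step adapts the one that Geelen et al.\ \cite{GGRSV} apply to the branch sets of a clique minor. The algorithm repeatedly shrinks a covering set, in the spirit of \cite{RSV}. What we add is that these ideas can be run on two crossing linkages attached to $X$, at no cost in congestion, so that walls and minors drop out of the proof.

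\section{Preliminaries}

\paragraph{\textsf{Group labeled graphs.}}
A \emph{$\Gamma$-labeled graph} $(G,\Lambda)$ is a finite oriented graph $G$ with a label from the group $\Gamma$ on every arc. Walks, paths and cycles are those of the underlying undirected graph, and \emph{disjoint} means vertex-disjoint. An edge traversed from $u$ to $v$ has \emph{value} $\Lambda(u,v)$, which is its label if it points from $u$ to $v$ and the inverse of its label otherwise. The value $\Lambda(W)$ of a walk $W$ is the product of the values of its edges, in order, and $W$ is \emph{non-null} if $\Lambda(W)\ne1$. Whether a path or a cycle is non-null does not depend on how it is traversed. We write $uPv$ for the subpath of a path $P$ from $u$ to $v$.

As in \cite{LRS}, a subgraph is \emph{clean} if it has no non-null cycle, and a \emph{gfvs} (group feedback vertex set) is a vertex set that meets all non-null cycles. A \emph{\half{} $k$-packing} is a list of $k$ non-null cycles such that every vertex lies on at most two entries. We allow a cycle to be listed twice, and remove repetitions at the very end. In algorithms, group operations and identity tests take unit time.

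\begin{observation}\label{obs:walk}
Every closed walk in a clean subgraph has value $1$. Hence two walks from $u$ to $v$ in a clean subgraph have the same value.
\end{observation}

\begin{proof}
Let $W$ be a shortest non-null closed walk in the subgraph. If $W=W_1W_2W_3$, where $W_2$ is closed, non-trivial and shorter than $W$, then $W_2$ and $W_1W_3$ have value $1$, and so does $W$. An edge traversed back and forth also has value $1$. So $W$ is a non-null cycle, a contradiction.
\end{proof}

\paragraph{\textsf{Untangling.}}
To \emph{untangle} by a map $\lambda:V(G)\to\Gamma$ is to replace every $\Lambda(u,v)$ by $\lambda(u)\Lambda(u,v)\lambda(v)^{-1}$. This conjugates the value of each closed walk, so the non-null cycles stay the same. An edge with $\lambda(v)=\lambda(u)\Lambda(u,v)$ receives the label $1$. In particular, we can give the label $1$ to all edges of a forest, by letting $\lambda(v)$ be the value of the path from the root of its tree to $v$.

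\paragraph{\textsf{Linkages and connectivity.}}
A \emph{linkage} is a set of disjoint paths. An \emph{$S$-path} is a path with both ends in the vertex set $S$. Besides Menger's theorem, we use two results.

\begin{proposition}[Chudnovsky et al.\ \cite{CGGGLS,CCG}]\label{prop:paths}
For every $\Gamma$-labeled graph, vertex set $S$ and integer $\ell\ge1$, there are $\ell$ disjoint non-null $S$-paths, or there is a set of at most $2\ell-2$ vertices that meets all non-null $S$-paths. One of the two can be found in polynomial time.
\end{proposition}

\begin{proposition}[Mader \cite{Mader}; see {\cite[Theorem 1.4.3]{Diestel}}]\label{prop:mader}
For every integer $c\ge1$, a graph of average degree at least $4c$ has a $c$-connected subgraph.
\end{proposition}

\section{Two lemmas on minimum feedback sets}\label{sec:gfvs}

From here until the end of Subsection~\ref{sec:sparse}, we assume that
\begin{center}
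$k\ge2$, \quad $(G,\Lambda)$ has no \half{} $k$-packing, \quad and $X$ is a minimum gfvs.
\end{center}
In particular, $G$ does not have $k$ disjoint non-null cycles. Untangling preserves these assumptions, so the lemmas below remain available after we untangle.

\begin{lemma}\label{lem:paths}
If $\ell\ge k$ and $S\subseteq X$ has at least $3\ell$ vertices, then there are $\ell$ disjoint non-null $S$-paths.
\end{lemma}

\begin{proof}
Otherwise, by Proposition~\ref{prop:paths}, a set $Z$ of at most $2\ell-2$ vertices meets all non-null $S$-paths. Let $G'=G-Z-(X\setminus S)$. Since $X$ is a gfvs, every non-null cycle of $G'$ meets $S$.

Let $C$ and $C'$ be intersecting non-null cycles of $G'$, and let $s\in S\cap V(C)$. We claim that $s$ lies on $C'$. If not, start at a vertex $s'\in S\cap V(C')$ and follow $C'$ to the first vertex $v$ on $C$; possibly $v=s'$, but $v\neq s$. The two paths from $v$ to $s$ in $C$ have different values. So one of them completes a non-null path from $s'$ to $s$ that avoids $Z$, a contradiction.

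Take a maximal family of disjoint non-null cycles in $G'$, and form $S'$ by choosing one vertex of $S$ from each. Then $|S'|<k$, and by the claim $S'$ meets all non-null cycles of $G'$. Thus $(X\setminus S)\cup Z\cup S'$ is a gfvs of $G$ of size less than $|X|-3\ell+2\ell+k\le|X|$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:trees}
If $m\ge1$ and $|X|\ge3km$, then $G$ contains $2k$ disjoint trees, each with at least $m$ vertices of $X$.
\end{lemma}

\begin{proof}
Take a maximal family of disjoint non-null cycles, and let $Y$ be the union of their vertex sets. Every non-null cycle meets both $X$ and $Y$, so a set that meets all $X$--$Y$ paths is a gfvs and has size at least $|X|$. By Menger's theorem there are $|X|$ disjoint $X$--$Y$ paths, each meeting $Y$ only in its last vertex. Mark these last vertices.

Go around each cycle of the family and cut off disjoint subpaths with exactly $m$ marked vertices each, until fewer than $m$ marked vertices remain on it. There are fewer than $k$ cycles, so fewer than $km$ marked vertices are left over, and we get at least $2k$ subpaths. Each of them forms a tree with the $m$ paths that end on it, and these trees are disjoint.
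\end{proof}

\section{The main theorem}

Put $N=1600k^3$. Subsection~\ref{sec:dense} shows that two linkages of size $N$ attached to $X$ cannot cross often. Subsection~\ref{sec:sparse} deduces a bound on $|X|$, and Subsection~\ref{sec:final} completes the proof of Theorem~\ref{thm:main}.

\subsection{Linkages that cross often}\label{sec:dense}

\begin{lemma}\label{lem:dense}
Let $\cR$ and $\cC$ be linkages of $N$ paths each, where every path of $\cR$ contains a vertex of $X$. Then fewer than $N^2/(2k)$ pairs $(R,C)\in\cR\times\cC$ intersect.
\end{lemma}

\begin{proof}
Suppose not. Call the paths of $\cR$ \emph{rows}, those of $\cC$ \emph{columns}, and both kinds \emph{lines}. Let $H$ be the bipartite graph on the $2N$ lines in which a row and a column are adjacent if they intersect. The union of the lines on a path of $H$ is a connected subgraph of $G$.

The average degree of $H$ is at least $N/(2k)=800k^2$, so by Proposition~\ref{prop:mader} it has a $200k^2$-connected subgraph $H_0$. Call a path of $H_0$ \emph{short} if it has at most $33k$ lines.
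\begin{itemize}
\item[$(*)$] If at most $100k^2$ lines are deleted from $H_0$, then the remaining graph has minimum degree at least $100k^2$, and any two of its lines are joined in it by a short path.
\end{itemize}
Indeed, the remaining graph is $100k^2$-connected. Any two of its lines are therefore joined by $100k^2$ internally disjoint paths, and one of these has at most $2N/(100k^2)+2\le33k$ lines.

\medskip\noindent
\emph{Step 1: making the lines clean.}
Starting with $H_0$, repeat the following. Fix a line $L_0$ of the current graph. For each of its lines $L$, choose a short path from $L_0$ to $L$ in the current graph, and let $U_L\subseteq G$ be the union of the lines on that path. If some $U_L\cup U_{L'}$ contains a non-null cycle, record the cycle and delete the at most $66k$ lines of the two paths. Otherwise stop.

By $(*)$, the short paths exist in each of the first $k$ rounds. Different recorded cycles come from disjoint sets of lines, and each vertex of $G$ is on at most two lines. So $k$ recorded cycles would form a \half{} $k$-packing. Hence we stop, having deleted at most $66k(k-1)$ lines, with a graph $H_1$ for which every $U_L\cup U_{L'}$ is clean. From now on, rows, columns and lines are those of $H_1$.

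Fix a vertex $r$ of $L_0$. For a vertex $v$ on a line $L$, let $\lambda(v)$ be the value of a walk from $r$ to $v$ in $U_L$. By Observation~\ref{obs:walk}, applied to the graphs $U_L\cup U_{L'}$, this depends neither on the walk nor on $L$. Thus $\lambda(v)=\lambda(u)\Lambda(u,v)$ for every edge $uv$ of a line. Put $\lambda=1$ elsewhere and untangle by $\lambda$. Now every edge of every line has label $1$.

\medskip\noindent
\emph{Step 2: non-null paths that meet few columns.}
By $(*)$, every column meets at least $3k$ rows. Choose a vertex of $X$ from each of $3k$ rows and apply Lemma~\ref{lem:paths} with $\ell=k$. This gives disjoint non-null paths $Q_1,\dots,Q_k$ whose $2k$ ends lie on $2k$ different rows. Among all families with this property, whether or not the ends are in $X$, choose one with the fewest edges that belong to no column.

We claim that every column that meets $Q_1\cup\dots\cup Q_k$ contains one of the $2k$ ends. Suppose that a column $C$ does not. Since $C$ meets more than $2k$ rows, it has a vertex $s$ on a row that contains none of the ends. Let $v$ be a vertex of $Q_1\cup\dots\cup Q_k$ on $C$ that is closest to $s$ along $C$. Say $v$ lies on $Q_i$, which has ends $a$ and $b$. Then
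\[
\Lambda(aQ_ivCs)\cdot\Lambda(sCvQ_ib)=\Lambda(aQ_ib)\ne1,
\]
so by symmetry we may assume that the path $aQ_ivCs$ is non-null. Replace $Q_i$ by this path. The paths are still disjoint, and their ends still lie on different rows. Every added edge belongs to $C$. The discarded part $vQ_ib$ starts on $C$ and ends outside $C$, and its first edge that leaves $V(C)$ belongs to no column, because the columns are disjoint. This contradicts the choice of the family and proves the claim.

It follows that at most $2k$ columns meet $Q_1\cup\dots\cup Q_k$. Call them \emph{blocked}.

\medskip\noindent
\emph{Step 3: closing the paths.}
For $i=1,\dots,k$ in turn, join the two rows that contain the ends of $Q_i$ by a short path $P_i$ of $H_1$. We require $P_i$ to avoid the blocked columns, the rows that contain the ends of the other paths $Q_j$, and $P_1,\dots,P_{i-1}$. This is possible by $(*)$, since the number of lines of $H_0$ to be avoided is at most
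\[
66k(k-1)+2k+2k+33k(k-1)\le100k^2 .
\]
The union of the lines on $P_i$ is connected, contains both ends of $Q_i$, and has all its labels equal to $1$. Together with $Q_i$ it therefore contains a non-null closed walk and, by Observation~\ref{obs:walk}, a non-null cycle.

Each line is used for at most one $i$. A vertex of $G$ lies on at most one row. It also lies on at most one of the paths $Q_1,\dots,Q_k$ and the unblocked columns, since all of these are pairwise disjoint. So the $k$ cycles form a \half{} $k$-packing, a contradiction.
\end{proof}

\subsection{Linkages that cross rarely}\label{sec:sparse}

\begin{lemma}\label{lem:sparse}
$|X|<9kN$.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:trees} there are disjoint trees $T_1,\dots,T_{2k}$, each with at least $3N$ vertices of $X$. Untangle so that all their edges have label $1$. By Lemma~\ref{lem:paths}, for each $i$ there is a linkage $\cQ_i$ of $N$ non-null paths with both ends in $X\cap V(T_i)$.

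Choose $Q_i\in\cQ_i$ uniformly and independently at random. By Lemma~\ref{lem:dense}, for $i\ne j$ the paths $Q_i$ and $Q_j$ intersect with probability less than $1/(2k)$. The expected number of intersecting pairs is thus less than $\binom{2k}{2}/(2k)<k$. Fix a choice with fewer than $k$ intersecting pairs, and discard one path from each such pair. At least $k$ disjoint paths remain.

For each remaining $Q_i$, the graph $T_i\cup Q_i$ contains a non-null closed walk, and hence a non-null cycle. Every vertex lies on at most one tree and at most one remaining path. So $k$ of these cycles form a \half{} $k$-packing, a contradiction.
\end{proof}

\subsection{The bound and the algorithm}\label{sec:final}

We now drop the assumptions made in Section~\ref{sec:gfvs}.

\maintheorem*

\begin{proof}
By Lemma~\ref{lem:sparse}, for every $k\ge2$ there is a \half{} $k$-packing or a gfvs of size less than $14400k^4$. Apply this with $2k$ in place of $k$. A \half{} $2k$-packing lists each cycle at most twice, so it contains $k$ distinct cycles. Since $14400(2k)^4<2^{18}k^4$, the first assertion follows.

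For the second, we again work with \half{} $k$-packings for $k\ge2$, and call the algorithm with $2k$. Maintain a gfvs $X$, initially $V(G)$. While $|X|\ge9kN$, carry out the constructions in the proof of Lemma~\ref{lem:sparse}. If two of the linkages $\cQ_i$ have at least $N^2/(2k)$ intersecting pairs, continue with the proof of Lemma~\ref{lem:dense}. The minimality of $X$ was used only in Lemmas~\ref{lem:paths} and~\ref{lem:trees}, and each time by exhibiting a smaller gfvs. The absence of a packing was used only by exhibiting one. So every run ends with a packing, which we return, or with a smaller gfvs, which replaces $X$. There are at most $|V(G)|$ runs.

Each run takes polynomial time. Proposition~\ref{prop:paths} and Menger's theorem are algorithmic, and the other steps are implemented as follows.
\begin{itemize}
\item To find a non-null cycle in a subgraph, untangle along a maximal forest in it and look for an edge whose label is not $1$. Maximal families of such cycles are built greedily.
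\item The extremal choice in Step~2 is replaced by rerouting as long as possible. This happens at most $|E(G)|$ times.
\item The random choice in Lemma~\ref{lem:sparse} is made by the method of conditional expectations.
\item A $c$-connected subgraph is found by splitting. A graph on $h>c$ vertices that is not $c$-connected is the union of two smaller induced subgraphs whose vertex sets $A$ and $B$ share exactly $c-1$ vertices, and these can be found by maximum flow. Every $c$-connected subgraph lies in one of the two, so we recurse on both. As $(|A|-c+1)+(|B|-c+1)=h-c+1$ and both terms are positive, there are $O(h)$ calls.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions}

Taking $\Gamma=\mathbb Z_2$ gives a proof of Reed's theorem without walls, with an odd cycle transversal of size $O(k^4)$. We have not tried to optimize the exponent or the constant.

The bound cannot be linear. If the arcs are labeled by distinct powers of $2$ in $(\mathbb Z,+)$, then every cycle is non-null. In a cubic graph with $n$ vertices and girth $\Omega(\log n)$, a \half{} packing has $O(n/\log n)$ cycles, while every feedback vertex set has at least $n/4$ vertices. The best possible bound therefore lies between $\Omega(k\log k)$ and $O(k^4)$, and it remains to decide whether $O(k\log k)$ is enough.

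\end{document}
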